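\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\epsilon}
\newcommand{\A}{\mathcal A}
\newcommand{\T}{\mathcal T}
\newcommand{\E}{\mathcal E}
\newcommand{\Lip}{\operatorname{Lip}}

\title{Constructing Generalized Synchronization Sets\\ without Normal Hyperbolicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The relation between two synchronized oscillators with parameter mismatch $\e$ is usually sought as a function that solves an invariance PDE. Existing convergence theory needs either one-way coupling or normal hyperbolicity. We remove both requirements and assume only that identical synchronization is uniformly linearly stable. The outcome is governed by the least ratio $\alpha_*$ of transverse to tangential contraction rates. For every $\alpha<\min\{1,\alpha_*\}$ we give a grid scheme for the time dependent manifold equation that needs no boundary data, converges geometrically, and produces a graph within $O(|\e|^{1/(1-\alpha)})$ of the attractor. We also prove the first order expansion in $\e$, with remainder $O(|\e|^{1+\alpha})$. Both exponents are sharp. For generically coupled three-dimensional oscillators with a chaotic hyperbolic attractor and $\alpha_*<1$, the relation between the oscillators is multivalued at arbitrarily small mismatches. Its worst-case thickness is $\e^{1/(1-\alpha_*)+o(1)}$, and the worst-case remainder is $\e^{1+\alpha_*+o(1)}$. We use these laws to find the coupling strength needed for a prescribed order of accuracy.
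\end{abstract}

\section{Introduction}
Identical chaotic oscillators can be made to follow the same trajectory by coupling them \cite{PC}. If the oscillators differ, one looks instead for a functional relation $w_2=\Phi(w_1)$ between their states, which is called generalized synchronization \cite{AVR,RSTA,KP}. Sun, Bollt and Nishikawa \cite{SBN} proposed to construct $\Phi$ as the stationary state of a time dependent PDE. For a small mismatch $\e$ they postulated the expansion $\Phi(w)=w+\e H(w)+O(\e^2)$ and computed $H$ on a shrinking domain, since boundary values are unknown. They left the choice of an initial guess and a detailed convergence analysis open.

The construction of $\Phi$ is well understood in two situations. The first is normal hyperbolicity, where contraction toward the diagonal $w_2=w_1$ is faster than any contraction along it. Then the manifold persists \cite{Fen,HPS,Jos}, and discretized graph transforms converge \cite{DL,BOV}. The second is one-way coupling with a contracting response. Then $\Phi$ exists and is H\"older continuous, and it is differentiable under a rate condition \cite{HOY,Stark}; see \cite{GHO,AOR} for recent developments.

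Much less is known for mutual coupling that is strong enough to synchronize but too weak for normal hyperbolicity. Smooth persistence then fails in general \cite{JK,Mane}. Wrinkled, cusped and multivalued synchronization sets are described in \cite{BJMSS,JS}, the multivalued ones mainly for noninvertible drives. Topological methods give an invariant set without any rate condition \cite{Floer,CK,SC}, but they do not determine how close this set is to a graph. The idea of placing an attractor in a thin layer around a graph when a spectral gap is missing comes from approximate inertial manifolds \cite{FMT,DT}, where the layer becomes thin as the dimension of the graph grows.

In this paper we treat the whole range of uniformly stable synchronization, for one-way or mutual coupling. Let $\alpha_*$ be the least ratio of transverse to tangential contraction rates, the quantity that controls H\"older regularity in the one-way theory. Normal hyperbolicity corresponds to $\alpha_*>1$. For $0<\alpha\le1$ with $\alpha<\alpha_*$ we prove the following.
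\begin{enumerate}
\item A scheme with mesh size $h$, started from the identity map and using no boundary data, has error $O(|\e|(h^\alpha+2^{-n}))$ on the attractor after $n$ steps, provided that $|\e|\le ch^{1-\alpha}$ (Theorem~\ref{thm:scheme}). For $\alpha<1$ the finest such mesh gives the error $O(|\e|^{1/(1-\alpha)})$.
\item On the attractor, $w_2=w_1+\e H(w_1)+O(|\e|^{1+\alpha})$ (Theorem~\ref{thm:exp}).
\item If $\alpha_*<1$, the limiting exponents $1/(1-\alpha_*)$ and $1+\alpha_*$ are exact for generic coupling of chaotic hyperbolic attractors with one stable direction (Theorem~\ref{thm:law}). For these systems no function of $w_1$, however it is computed, has a better worst-case exponent than the scheme. In particular, both the existence of $\Phi$ and the remainder $O(\e^2)$ can fail although synchronization is stable.
\end{enumerate}
To our knowledge, these statements are new for mutual coupling with $\alpha_*\le 1$.

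Section~2 sets up the equations and proves the first order expansion. Section~3 gives the scheme and its convergence. Section~4 proves the lower bounds and applies them to one-dimensional and to chaotic oscillators. Section~5 concerns the choice of the coupling strength. A genericity argument is given in the Appendix.

\section{Equations for the Synchronization Set}
As in \cite{SBN}, we consider
\begin{equation}\label{sys}
\dot w_1=f(w_1,w_2,\mu),\qquad \dot w_2=g(w_1,w_2,\mu+\e),\qquad w_1,w_2\in\R^m,
\end{equation}
where $f(w,w,\mu)=g(w,w,\mu)=:F(w)$. We take $f$ and $g$ to be $C^\infty$. The letters $C$ and $c$ denote positive constants that may change from line to line. They never depend on the mismatch, the mesh size or an iteration index. We write $\asymp$ for equality up to such constants, and $|\e|$ is always assumed to be sufficiently small.

\subsection{Manifold Equation in Transverse Coordinates}
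With $x=w_1$ and $\xi=w_2-w_1$, the system becomes
\begin{equation}\label{xxi}
\dot x=P(x,\xi),\qquad \dot\xi=Q(x,\xi,\e),
\end{equation}
where $P(x,0)=F(x)$ and $Q(x,0,0)=0$. Put
\[
G(x)=D_\xi P(x,0),\qquad B(x)=D_\xi Q(x,0,0),\qquad b(x)=\partial_\e Q(x,0,0).
\]
The matrix $G$ is the feedback of the second oscillator on the first, and it vanishes for one-way coupling. A graph $\xi=u(x,t)$ is carried by the flow when
\begin{equation}\label{pde}
\partial_tu+Du\,P(x,u)=Q(x,u,\e).
\end{equation}
This is the time dependent manifold equation of \cite{SBN}, written for the deviation from the identity.

Let $\varphi^t$ be the flow of $F$. We assume that there is a bounded open set $U\neq\emptyset$ with $\varphi^t(\overline U)\subset U$ for all $t>0$, and we put $\Lambda=\bigcap_{t>0}\varphi^t(\overline U)$. Only orbits near $\overline U\times\{0\}$ are of interest. We therefore multiply $P$ and $Q$ by a smooth compactly supported function of $(x,\xi)$ that equals $1$ near this set. All flows are then complete, and their time-$T$ maps have bounded derivatives.

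\subsection{Transverse Stability: Ratio of Contraction Rates}
Let $A_t(x)=D\varphi^t(x)$, and let $N_t(x)$ solve the variational equation
\[
\dot N_t(x)=B(\varphi^tx)N_t(x),\qquad N_0(x)=I.
\]
For an ergodic invariant probability measure $\nu$ on $\Lambda$, define
\[
\lambda(\nu)=-\lim_{t\to\infty}\frac1t\int\log\|N_t\|\,d\nu,\qquad
\gamma(\nu)=\lim_{t\to\infty}\frac1t\int\log\|A_t^{-1}\|\,d\nu .
\]
These are the weakest transverse and the strongest tangential contraction rates. Our standing hypothesis is
\begin{equation}\label{S}
\lambda(\nu)>0\quad\text{for every ergodic }\nu,\tag{S}
\end{equation}
and we set
\[
\alpha_*=\inf\{\lambda(\nu)/\gamma(\nu):\gamma(\nu)>0\},\qquad \inf\emptyset=\infty.
\]
We call $\alpha$ \emph{admissible} if $0<\alpha\le1$ and $\alpha<\alpha_*$.

We use the semi-uniform ergodic theorem \cite{Sch,SS}. It states that for a continuous subadditive family $a_t$ over a semiflow on a compact metric space,
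\[
\lim_{t\to\infty}\frac1t\max_xa_t(x)=\max_{\nu\text{ ergodic}}\ \lim_{t\to\infty}\frac1t\int a_t\,d\nu .
\]
The maximum is attained because the last limit is affine and upper semicontinuous in $\nu$. All invariant measures on $\overline U$ are supported in $\Lambda$. Hence \eqref{S} is equivalent to $\|N_t\|\le Ce^{-ct}$ on $\overline U$. Since $\gamma$ is bounded, \eqref{S} also gives $\alpha_*>0$, so admissible exponents always exist.

Fix an admissible $\alpha$. The subadditive families $\log\|N_t\|$ and $\log\|N_t\|+\alpha\log\|A_t^{-1}\|$ have negative growth rates for every ergodic measure. So we can fix $T>0$ with
\begin{equation}\label{rate}
\|N_T(x)\|<\tfrac1{64}\sigma(x)^\alpha\quad(x\in\overline U),\qquad
\sigma(x):=\min\{1,\|A_T(x)^{-1}\|^{-1}\}.
\end{equation}
Let $\sigma_0=\inf_{\R^m}\sigma>0$. The map $\varphi^{-T}$ has Lipschitz constant at most $1/\sigma_0$. Together with Taylor's formula, this gives $d_0\in(0,1]$ such that
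\begin{equation}\label{base}
|\varphi^Tx-\varphi^Tx'|\ge
\begin{cases}
\sigma_0|x-x'|&\text{for all }x,x',\\
\frac34\sigma(x)|x-x'|&\text{if }|x-x'|\le d_0 .
\end{cases}
\end{equation}

Let $V=\overline U\times\{|\xi|\le r\}$. The \emph{synchronization set} $\A_\e$ is the union of all complete orbits of \eqref{xxi} contained in $V$.

\begin{lemma}\label{lem:att}
For a sufficiently small fixed $r>0$ there are a compact set $U_0\subset U$ and a constant $K_0$ such that, for all small $\e$,
\[
\A_\e\subset U_0\times\{|\xi|\le K_0|\e|\}.
\]
The set $\A_\e$ is nonempty and compact, attracts $V$, and contains the unstable manifolds of its equilibria and periodic orbits.
\end{lemma}

\begin{proof}
Choose $T_0$ with $\|N_{T_0}\|\le1/4$ on $\overline U$, and let $U_0\subset U$ be a compact neighborhood of $\varphi^{T_0}(\overline U)$. For small $r$ and $\e$, the time-$T_0$ map sends $(x,\xi)\in V$ to a point $(\hat x,\hat\xi)$ with $\hat x\in U_0$ and $|\hat\xi|\le|\xi|/2+C|\e|$. The forward images of $V$ are therefore nested. Their intersection is nonempty and compact, attracts $V$, and satisfies the stated inclusion.

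This intersection is the largest subset of $V$ that the time-$T_0$ map sends onto itself. It lies in the interior of $V$, so its time-$t$ image is another such subset when $|t|$ is small. Hence it is invariant under the flow and equals $\A_\e$. Finally, a point whose backward orbit eventually stays in $V$ lies in every forward image of $V$.
\end{proof}

For $\e>0$ we measure the failure of a functional relation by the \emph{thickness}
\[
\Theta(\e)=\sup\{|\xi-\xi'|:\ (x,\xi),(x,\xi')\in\A_{\e'},\ |\e'|\le\e\}.
\]
It is the worst case over all mismatches within the tolerance $\e$. If each $\A_{\e'}$ is approximated by the graph of an arbitrary function, the worst error in $\xi$ is at least $\Theta(\e)/2$. Lemma~\ref{lem:att} gives only $\Theta(\e)=O(\e)$.

\subsection{First Order Expansion for Perturbed Oscillators}
The first order manifold equation of \cite{SBN} is $DH\,F=BH+b$. Its solutions need not be differentiable, so we read it along orbits:
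\begin{equation}\label{H}
\frac{d}{dt}H(\varphi^tx)=B(\varphi^tx)H(\varphi^tx)+b(\varphi^tx),\qquad x\in U,\ t\ge0 .
\end{equation}
One bounded solution is
\begin{equation}\label{Hint}
H(x)=\int_0^{t(x)}N_t(\varphi^{-t}x)\,b(\varphi^{-t}x)\,dt,
\end{equation}
where $t(x)\le\infty$ is the backward exit time from $U$. Other boundary data give other solutions, but by \eqref{S} all bounded solutions agree on $\Lambda$. From now on $H$ is any bounded solution on $U$.

\begin{theorem}\label{thm:exp}
Let $\alpha$ be admissible. For all $(x,\xi)\in\A_\e$ and $y\in U$,
\[
|\xi-\e H(y)|\le C|\e|\,(|x-y|+|\e|)^\alpha .
\]
In particular, the worst-case remainder
\[
\E(\e)=\sup\{|\xi-\e'H(x)|:\ (x,\xi)\in\A_{\e'},\ |\e'|\le\e\}
\]
satisfies $\E(\e)\le C\e^{1+\alpha}$.
\end{theorem}

\begin{proof}
We may assume $\e\ne0$. Let $(x_-,\xi_-)\in\A_\e$ be the point $T$ time units before $(x,\xi)$. Since $|\xi_-|\le K_0|\e|$, Taylor's formula gives a constant $C_1>0$ with
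\begin{equation}\label{taylor}
|x-\varphi^Tx_-|\le C_1|\e|,\qquad
\xi=N_T(x_-)\xi_-+\e b_T(x_-)+O(\e^2),
\end{equation}
where $b_T(x)=\int_0^TN_{T-t}(\varphi^tx)b(\varphi^tx)\,dt$. Put $\rho=2C_1|\e|$ and
\[
W=\sup_{(x,\xi)\in\A_\e,\ y\in U}\frac{|\xi-\e H(y)|}{|\e|(|x-y|+\rho)^\alpha}.
\]
This number is finite, and we must bound it independently of $\e$. Fix $d_1>0$ with $2d_1/\sigma_0<\min\{d_0,\operatorname{dist}(U_0,\partial U)\}$, and assume $\rho\le d_1$. If $|x-y|\ge d_1$, the quotient is at most $(K_0+\sup|H|)/d_1^\alpha$.

If $|x-y|<d_1$, put $y_-=\varphi^{-T}y$, $d=|x_--y_-|$ and $\sigma=\sigma(x_-)$. By \eqref{base} and \eqref{taylor}, $d\le2d_1/\sigma_0$. Thus $y_-\in U$ and $d\le d_0$, and
\[
|x-y|+\rho\ge\tfrac34\sigma d+\tfrac12\rho\ge\tfrac12\sigma(d+\rho).
\]
Equation \eqref{H} gives $H(y)=N_T(y_-)H(y_-)+b_T(y_-)$. The functions $N_T$ and $b_T$ are Lipschitz and $H$ is bounded, so \eqref{taylor} and \eqref{rate} yield
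\[
|\xi-\e H(y)|\le\tfrac1{64}\sigma^\alpha W|\e|(d+\rho)^\alpha+C|\e|(d+\rho).
\]
Since $d+\rho\le2$, the quotient is at most $W/32+C$. The two cases give $W\le W/32+C$, as required.
\end{proof}

We record a consequence for Section~4. If $(x(\e),\xi(\e))\in\A_\e$ is a smooth curve, then the choice $y=x(0)$ shows that
\begin{equation}\label{curve}
\xi'(0)=H(x(0)).
\end{equation}

\section{Solving the Manifold Equation on a Grid}
When $\alpha_*<1$, a graph that evolves by \eqref{pde} can steepen until the feedback folds it over. We prevent this by interpolating on a grid after each time interval $T$. The algorithm is a discretized graph transform, as in \cite{DL,BOV}. The new point in the analysis is that interpolation can replace normal hyperbolicity in controlling the slope.

\subsection{One Time Step without Boundary Conditions}
Choose a smooth compactly supported function $\chi:\R^m\to[0,1]$ that equals $1$ on $\overline U$ and whose support lies in the open set where the inequality in \eqref{rate} holds. Let
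\[
S(x,\xi)=(X(x,\xi),Y(x,\xi))
\]
be the state at time $T$ of the solution of \eqref{xxi} that starts at $(x,\chi(x)\xi)$. Applying $S$ to the graph of $u$ amounts to solving \eqref{pde} by characteristics, with initial value $\chi u$. Since $\chi=1$ on $\overline U$, we have $S(\A_\e)=\A_\e$.

At $\xi=0$ and $\e=0$ we have $X=\varphi^T$, $Y=0$ and $\|D_\xi Y\|=\chi\|N_T\|\le\sigma^\alpha/64$ on all of $\R^m$. Choose $c_0$ with $|Y(x,0)|\le c_0|\e|$, and put
\[
K=\max\{K_0,2c_0+2\},\qquad Z=\R^m\times\{|\xi|\le K|\e|\}.
\]
The first and second derivatives of $S$ in $(x,\xi,\e)$ are bounded for $|\xi|,|\e|\le1$. Hence there are constants $c_1,\kappa>0$ such that, on $Z$ and for small $\e$,
\begin{equation}\label{der}
\begin{gathered}
|X-\varphi^Tx|,\ \|D_xX-A_T(x)\|,\ \|D_xY\|\le c_1|\e|,\\
\|D_\xi X\|\le\kappa,\qquad \|D_\xi Y\|\le\tfrac1{32}\sigma(x)^\alpha,\qquad |Y|\le(K-1)|\e|.
\end{gathered}
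\end{equation}
The last bound follows from $K/32+c_0\le K-1$. We also assume $c_1|\e|\le\sigma_0/4$.

For two points $(x,\xi),(x',\xi')\in Z$ write $d=|x-x'|$ and $e=|\xi-\xi'|$. Let $\hat d$ and $\hat e$ be the same distances for their images under $S$. By \eqref{base} and \eqref{der},
\begin{equation}\label{two}
\hat e\le\tfrac1{32}\sigma(x)^\alpha e+c_1|\e|d,\qquad
\hat d\ge
\begin{cases}
\frac12\sigma_0d-\kappa e&\text{always},\\
\frac12\sigma(x)d-\kappa e&\text{if }d\le d_0 .
\end{cases}
\end{equation}

\begin{lemma}\label{lem:graph}
Let $u:\R^m\to\R^m$ satisfy $|u|\le K|\e|$ and $\Lip u\le L:=\sigma_0/(4\kappa)$. Then $S$ maps the graph of $u$ onto the graph of a function $\T u:\R^m\to\R^m$, and for every $z=(x,\xi)\in Z$,
\begin{equation}\label{attract}
|Y(z)-\T u(X(z))|\le\tfrac12|\xi-u(x)| .
\end{equation}
\end{lemma}

\begin{proof}
The map $x\mapsto X(x,u(x))-\varphi^Tx$ has Lipschitz constant at most $c_1|\e|+\kappa L\le\sigma_0/2$. Thus $X(x,u(x))$, as a function of $y=\varphi^Tx$, is the identity plus a map with Lipschitz constant at most $1/2$. It is therefore a bijection of $\R^m$, which defines $\T u$. Moreover,
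\[
|X(x,u(x))-X(x',u(x'))|\ge\tfrac12\sigma_0|x-x'| .
\]
Let $\delta=|\xi-u(x)|$ and choose $x'$ with $X(x',u(x'))=X(z)$. Then $|x-x'|\le2\kappa\delta/\sigma_0$, and so $|\xi-u(x')|\le3\delta/2$. By \eqref{two}, the left side of \eqref{attract} is at most $3\delta/64+2c_1\kappa|\e|\delta/\sigma_0$. This is at most $\delta/2$ for small $\e$.
\end{proof}

\subsection{An Invariant Modulus of Continuity}
Lemma~\ref{lem:graph} cannot be iterated as it stands, because $\T$ may increase the Lipschitz constant. For one-way coupling one works with an invariant class of H\"older graphs \cite{HPS,Stark}. Feedback can destroy such a class at very small distances. It does preserve a H\"older bound above a certain scale $\rho$, which we express by the shifted modulus
\[
\omega(d)=M|\e|(d+\rho)^\alpha,\qquad
M=\max\Bigl\{2,\ \frac{8c_1}{\sigma_0},\ \frac{8K}{\sigma_0d_0}\Bigr\}.
\]

\begin{lemma}\label{lem:mod}
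Suppose that $\rho>0$ and
\begin{equation}\label{scale}
16\kappa M|\e|\le\sigma_0\rho^{1-\alpha}.
\end{equation}
If two points of $Z$ satisfy $e\le4\omega(d)$, then their images satisfy $\hat e\le\omega(\hat d)$.
\end{lemma}

\begin{proof}
By \eqref{scale},
\[
\kappa e\le4\kappa M|\e|\rho^{\alpha-1}(d+\rho)\le\tfrac14\sigma_0(d+\rho).
\]
Suppose first that $d\le d_0$, and write $\sigma=\sigma(x)$. Then \eqref{two} gives $\hat d+\rho\ge\sigma(d+\rho)/4$, so that $\omega(\hat d)\ge\sigma^\alpha\omega(d)/4$. Since $d\le d^\alpha$ and $\sigma_0\le\sigma^\alpha$, it also gives
\[
\hat e\le\tfrac18\sigma^\alpha\omega(d)+\frac{c_1}{M}\omega(d)\le\tfrac14\sigma^\alpha\omega(d)\le\omega(\hat d).
\]
If $d>d_0$, then $\hat d+\rho\ge\sigma_0d_0/4$. Hence $\omega(\hat d)\ge M|\e|\sigma_0d_0/4\ge2K|\e|\ge\hat e$.
\end{proof}

\subsection{Spatial Discretization and Convergence}
Let $x_j$ be the nodes of the grid $h\mathbb Z^m$, where $0<h\le1$. The scheme is as follows.
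\begin{itemize}
\item Start with $u_0=0$, that is, with the identical synchronization manifold.
\item Given $u_n$, compute nodal values with
\begin{equation}\label{scheme}
|u_{n+1}(x_j)-\T u_n(x_j)|\le|\e|h^\alpha,
\end{equation}
and let $u_{n+1}$ be their multilinear interpolant.
\end{itemize}
The tolerance in \eqref{scheme} allows for errors in computing the characteristics.

\begin{theorem}\label{thm:scheme}
Assume \eqref{S} and let $\alpha$ be admissible. There are $\e_0,c,C>0$ with the following property. If $|\e|\le\e_0$, $0<h\le1$ and $|\e|\le ch^{1-\alpha}$, then the scheme is defined for all $n$, $\Lip u_n\le C|\e|h^{\alpha-1}$, and
\begin{equation}\label{error}
\sup_{(x,\xi)\in\A_\e}|\xi-u_n(x)|\le C|\e|\,(h^\alpha+2^{-n}).
\end{equation}
The same bound holds for $\limsup_{t\to\infty}|w_2(t)-w_1(t)-u_n(w_1(t))|$ along every trajectory that starts in $V$. If the nodal values are exact, then $u_n$ converges to a fixed point $u_\infty$ of the scheme, and $\|u_n-u_\infty\|_\infty\le2^{-n}K|\e|$.
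\end{theorem}

\begin{proof}
Take $\rho=2\sqrt m\,h$. Then \eqref{scale} holds if $c$ is small. Let $\mathcal C$ be the set of multilinear interpolants $u$ whose nodal values satisfy
\[
|u(x_j)|\le K|\e|,\qquad |u(x_i)-u(x_j)|\le2\omega(|x_i-x_j|).
\]
This set contains $0$ and is closed in the supremum norm.

Let $u\in\mathcal C$. In each cell, a partial derivative of $u$ is a convex combination of difference quotients along edges. Hence
\[
\Lip u\le2\sqrt m\,\omega(h)/h\le C|\e|h^{\alpha-1}\le L
\]
if $c$ is small, and $\T u$ is defined. Each value $u(x)$ is a convex combination of values at nodes within distance $\rho/2$ of $x$. Therefore
\[
|u(x)-u(x')|\le2\omega(|x-x'|+\rho)\le4\omega(|x-x'|).
\]
Lemma~\ref{lem:mod} now gives
\begin{equation}\label{Tmod}
|\T u(x)-\T u(x')|\le\omega(|x-x'|)\qquad\text{for all }x,x'.
\end{equation}
We also have $|\T u|\le(K-1)|\e|$ and $2|\e|h^\alpha\le\omega(0)$. So $u_n\in\mathcal C$ and \eqref{scheme} imply $u_{n+1}\in\mathcal C$, and all iterates are defined.

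By \eqref{scheme} and \eqref{Tmod},
\[
\|u_{n+1}-\T u_n\|_\infty\le|\e|h^\alpha+\omega(\rho/2)\le C|\e|h^\alpha .
\]
Let $e_n$ denote the left side of \eqref{error}. Every point of $\A_\e$ is the image under $S$ of a point of $\A_\e\subset Z$. Thus \eqref{attract} gives $e_{n+1}\le e_n/2+C|\e|h^\alpha$. Since $e_0\le K|\e|$, this proves \eqref{error}. The statement on trajectories follows because $\A_\e$ attracts $V$ and $u_n$ is Lipschitz.

Finally, let $u,v\in\mathcal C$. Applying \eqref{attract} to the points of the graph of $v$ gives $\|\T u-\T v\|_\infty\le\frac12\|u-v\|_\infty$. Interpolation does not increase this norm, so the exact scheme is a contraction of $\mathcal C$ with ratio $1/2$.
\end{proof}

\begin{corollary}\label{cor:thick}
If $0<\alpha<\min\{1,\alpha_*\}$, then $O(\log(1/|\e|))$ steps on a suitable grid give a Lipschitz graph with error $O(|\e|^{1/(1-\alpha)})$ on $\A_\e$, and
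\[
\Theta(\e)\le C\e^{1/(1-\alpha)}.
\]
In particular, if $\alpha_*=1$, the thickness is smaller than every power of $\e$. If $\alpha_*>1$, then $\A_\e$ is a Lipschitz graph over its projection.
\end{corollary}

\begin{proof}
For $\alpha<1$ and $\e\ne0$ take $h=(|\e|/c)^{1/(1-\alpha)}$ in \eqref{error}. For $\alpha_*>1$ take $\alpha=1$. Any two points of $\A_\e$ then satisfy $|\xi-\xi'|\le C|\e|(|x-x'|+h)$ for every $h\in(0,1]$.
\end{proof}

The last statement of the corollary is the known normally hyperbolic case.

\subsection{On the Domain and the Amount of Computation}
The function $\T u$ depends only on $\chi u$. So only the $O(h^{-m})$ nodes of cells that meet the support of $\chi$ are needed. This domain is the same at every step, and no values of the unknown manifold are prescribed on its boundary.

To find $\T u(x_j)$, start from $y=x_j$ and iterate
\[
y\mapsto x_j+y-X(x,u(x)),\qquad x=\varphi^{-T}y .
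\]
By the proof of Lemma~\ref{lem:graph} this is a contraction with ratio $1/2$, and by \eqref{der} its initial error is at most $c_1|\e|$. After $O(\log(2/h))$ iterations, $Y(x,u(x))$ meets the tolerance in \eqref{scheme}. The error $O(|\e|h^\alpha)$ is thus reached with $O(h^{-m}\log^2(2/h))$ initial value problems, each over the fixed time $T$.

\section{Examples of Multivalued Synchronization}
We now show that the exponents in Theorem~\ref{thm:exp} and Corollary~\ref{cor:thick} cannot be improved. We first analyze an orbit that approaches a saddle, and then apply the result to two kinds of oscillators.

\subsection{Crossing near a Saddle Orbit}
Let $\Gamma\subset\Lambda$ be a periodic orbit of period $\tau$ through a point $p$, and put $N=N_\tau(p)$. We call $\Gamma$ a \emph{critical saddle} if
\begin{itemize}
\item $\Gamma$ is hyperbolic for $F$ and has exactly one Floquet multiplier $a$, counted with multiplicity, inside the unit circle;
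\item $\Gamma$ has a transverse homoclinic orbit;
\item the spectral radius $\beta$ of $N$ satisfies $\beta>|a|$.
\end{itemize}
By \eqref{S} we have $\beta<1$. The ratio $\lambda/\gamma$ of the invariant measure on $\Gamma$ is
\[
\alpha_\Gamma=\log\beta/\log|a|\in(0,1).
\]

Let $\Sigma$ be the hyperplane through $p$ spanned by the stable and unstable subspaces of $A_\tau(p)$. Let $\ell\ne0$ be a row vector with $\ell A_\tau(p)=a\ell$. It annihilates $F(p)$ and the unstable subspace. On $\Sigma$ we use coordinates $(v,s)$, where $v$ is the unstable component of $x-p$ and $s=\ell(x-p)$. The homoclinic orbit lies in $\Lambda$. Let $q_0,q_1,\dots$ be its successive intersections with the local stable curve of $p$ in $\Sigma$. On this curve the return map is a smooth one-dimensional contraction with multiplier $a$, so
\[
|q_n-p|\asymp|\ell(q_n-p)|\asymp|a|^n .
\]

Put $\Delta_n=H(q_n)-H(p)$. The return time of $q_n$ is $\tau+O(|a|^n)$, so \eqref{H} gives
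\begin{equation}\label{Drec}
\Delta_{n+1}=N\Delta_n+O(|a|^n).
\end{equation}
Let $\Pi$ be the spectral projection of $N$ for the eigenvalues of modulus $\beta$. Since $\beta>|a|$, the limit $\psi=\lim N^{-n}\Pi\Delta_n$ exists, and
\begin{equation}\label{psi}
N^n\psi=\Pi\Delta_n+\sum_{j\ge n}N^{n-j-1}\Pi(\Delta_{j+1}-N\Delta_j).
\end{equation}
Fix $\beta_1<\beta$ larger than $|a|$ and than the moduli of the remaining eigenvalues of $N$. The sum in \eqref{psi} is $O(|a|^n)$, and \eqref{Drec} gives $(I-\Pi)\Delta_n=O(\beta_1^n)$. Therefore
\begin{equation}\label{Dasy}
\Delta_n=N^n\psi+O(\beta_1^n).
\end{equation}
The feedback enters through a row vector and a number,
\[
\ell_G=\int_0^\tau\ell A_{\tau-t}(\varphi^tp)G(\varphi^tp)N_t(p)\,dt,\qquad
J=\int_0^\tau\ell A_{\tau-t}(\varphi^tp)G(\varphi^tp)H(\varphi^tp)\,dt .
\]

\begin{theorem}\label{thm:lower}
Let $\Gamma$ be a critical saddle with $\ell_G\psi\ne0$. Then, for all small $\e>0$,
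\[
\Theta(\e)\ge c\,\e^{1/(1-\alpha_\Gamma)} .
\]
If also $J\ne0$, then $\E(\e)\ge c\,\e^{1+\alpha_\Gamma}$.
\end{theorem}

The idea is that $q_n$ lies at a distance of order $|a|^n$ from the local unstable manifold of $p$, while the mismatch changes this distance by about $\e\beta^n$. The projections of the two to $x$-space therefore meet when $|\e|$ is about $(|a|/\beta)^n$.

\begin{proof}
\emph{Step 1: continuation.} Let $R_\e$ be the return map of \eqref{xxi} to $\Sigma\times\R^m$ near $(p,0)$. The matrix $DR_0(p,0)$ is block triangular, and its diagonal blocks are $N$ and the restriction of $A_\tau(p)$ to the tangent space of $\Sigma$. Since $\ell F(p)=0$, variation of constants shows that it acts on the components $(s,\xi)$ by
\begin{equation}\label{lin}
(s,\xi)\mapsto(as+\ell_G\xi,\ N\xi).
\end{equation}
The fixed point $(p,0)$ is hyperbolic. It continues to a fixed point $z_*(\e)$, which depends smoothly on $\e$ together with compact parts of its stable and unstable manifolds.

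At $\e=0$ the stable manifold of $\Gamma\times\{0\}$ in $\R^{2m}$ has dimension $m+2$. Along the homoclinic orbit, its tangent space meets $\{\xi=0\}$ in the two-dimensional tangent space of the stable manifold for $F$. Hence it projects onto the whole $\xi$-space, and the homoclinic orbit is transverse in $\R^{2m}$ as well. So $(q_0,0)$ continues to a smooth curve $z_0(\e)$ of homoclinic points. By Lemma~\ref{lem:att}, the points $z_n(\e)=R_\e^n(z_0(\e))$ and the unstable manifold of $z_*(\e)$ lie in $\A_\e$.

Put $y_n(\e)=z_n(\e)-z_*(\e)$, and fix $\beta_2$ with $\beta<\beta_2<\min\{1,\beta^2/|a|\}$. Primes will denote derivatives in $\e$. We claim that, on a fixed interval around $\e=0$,
\begin{equation}\label{second}
|y_n|+|y_n'|+|y_n''|\le C\beta_2^n .
\end{equation}
Take a chart of the local stable manifold that is centered at $z_*(\e)$ and smooth in $\e$. In this chart $R_\e$ fixes the origin, so its derivatives in $\e$ alone are $O(|y|)$. The stable spectral radius at $\e=0$ is $\beta$. Thus, in an adapted norm and near the origin, the derivative in $y$ has norm at most some $\beta_3<\beta_2$. For all large $n$ we obtain, in the chart,
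\[
|y_{n+1}|\le\beta_3|y_n|,\qquad
|y_{n+1}'|\le\beta_3|y_n'|+C|y_n|,\qquad
|y_{n+1}''|\le\beta_3|y_n''|+C(|y_n|+|y_n'|+|y_n'|^2).
\]
These inequalities imply \eqref{second}.

\emph{Step 2: first variation.} By \eqref{curve}, the $\xi$-component of $y_n'(0)$ is $\Delta_n$. Let $s_n$ be its $s$-component. Differentiate the identity $y_{n+1}=R_\e(z_*+y_n)-R_\e(z_*)$ at $\e=0$. Using $|y_n(0)|=O(|a|^n)$, \eqref{lin} and \eqref{second}, we get
\[
s_{n+1}=as_n+\ell_G\Delta_n+O(|a|^n).
\]
Put $t_n=\ell_G(N-a)^{-1}N^n\psi$, with the inverse taken on the range of $\Pi$. Then $t_{n+1}=at_n+\ell_GN^n\psi$, and \eqref{Dasy} gives $s_n=t_n+O(\beta_1^n)$.

If all eigenvalues of a matrix have modulus $\beta$, the Jordan form shows that the $n$th iterate of any fixed nonzero vector has norm at least $c\beta^n$. We use this twice. First, $\psi\ne0$, so $|\Delta_n|\asymp|N^n\psi|\ge c\beta^n$ for large $n$, and hence $|s_n|\le C|\Delta_n|$. Second, $t_n$ satisfies a linear recurrence of order at most $m$ whose characteristic roots have modulus $\beta$. It is not the zero sequence, because $t_1-at_0=\ell_G\psi\ne0$. Applying the same fact to the companion matrix, we find that every block of $m$ consecutive large integers contains an $n$ with
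\begin{equation}\label{good}
c\beta^n\le|s_n|\le C|\Delta_n| .
\end{equation}
We call such $n$ good.

\emph{Step 3: the crossing.} In the coordinates $(v,s,\xi)$, write the local unstable manifold of $z_*(\e)$ as
\[
\{z_*(\e)+(v,\theta_1(v,\e),\theta_2(v,\e))\}.
\]
The smooth function $\theta=(\theta_1,\theta_2)$ satisfies $\theta(0,\e)=0$, $D_v\theta(0,0)=0$ and $\theta_2(v,0)=0$. Let $v_n(\e)$ be the $v$-component of $y_n(\e)$, and define $D_n(\e)\in\R$ and $E_n(\e)\in\R^m$ by
\[
y_n(\e)-\bigl(v_n(\e),\theta(v_n(\e),\e)\bigr)=\bigl(0,D_n(\e),E_n(\e)\bigr).
\]
If $D_n(\e)=0$, then $\A_\e$ contains two points with the same $x$ whose $\xi$-components differ by $E_n(\e)$. The properties of $\theta$ and \eqref{second} give, for large $n$,
\begin{gather*}
|D_n(0)|\asymp|a|^n,\qquad E_n(0)=0,\qquad |D_n''|+|E_n''|\le C\beta_2^n,\\
D_n'(0)=s_n+O(|a|^n),\qquad E_n'(0)=\Delta_n+O(|a|^n).
\end{gather*}
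For a large good $n$ put $\delta_n=2|D_n(0)/D_n'(0)|$. By \eqref{good},
\[
\delta_n\asymp|a|^n/|s_n|,\qquad \delta_n\le C_2(|a|/\beta)^n
\]
for a constant $C_2$. On $[-\delta_n,\delta_n]$ the derivatives $D_n'$ and $E_n'$ vary by at most $C(|a|\beta_2/\beta)^n$, which is $o(\beta^n)$ by the choice of $\beta_2$. Hence $D_n$ has a zero $\e_n$ with $\delta_n/4\le|\e_n|\le\delta_n$, and
\[
|E_n(\e_n)|\ge\tfrac12|\e_n||\Delta_n|\ge c|a|^n .
\]
Given a small $\e>0$, take the least good $n$ with $C_2(|a|/\beta)^n\le\e$. Good integers have bounded gaps, so $(|a|/\beta)^n\ge c\e$. Since $|a|/\beta=|a|^{1-\alpha_\Gamma}$, we obtain $\Theta(\e)\ge c|a|^n\ge c\,\e^{1/(1-\alpha_\Gamma)}$.

\emph{Step 4: the remainder.} Let $x_*(\e)$ and $x_n(\e)$ be the $x$-components of $z_*(\e)$ and $z_n(\e)$. By \eqref{curve}, the derivative $\eta(t)$ at $\e=0$ of the $x$-component of the periodic solution obeys $\dot\eta=DF\,\eta+GH$. Periodicity shows that $\eta(\tau)-\eta(0)$ is a multiple of $F(p)$. Applying $\ell$, we find
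\[
\ell x_*'(0)=J/(1-a)\ne0 .
\]
Let $\widetilde D_n(\e)=s-\theta_1(v,0)$, where now $(v,s)$ are the coordinates of $x_n(\e)$. Then $|\widetilde D_n(0)|\asymp|a|^n$, $\widetilde D_n'(0)\to J/(1-a)$, and $\widetilde D_n''$ is bounded uniformly in $n$. So for every large $n$ there is a zero $\tilde\e_n$ with $|\tilde\e_n|\asymp|a|^n$.

The point $x_n(\tilde\e_n)$ lies on the unperturbed local unstable manifold, within $O(|a|^n)$ of $p$. On that manifold \eqref{curve} gives $H=H(p)+\partial_\e\theta_2(v,0)$, which is smooth in $v$. Thus $H(x_n(\tilde\e_n))=H(p)+O(|a|^n)$. By \eqref{curve} and \eqref{second}, the $\xi$-component of $z_n(\tilde\e_n)$ is $\tilde\e_nH(q_n)+O(\tilde\e_n^2)$. At this point of $\A_{\tilde\e_n}$ we therefore have
\[
|\xi-\tilde\e_nH(x)|=|\tilde\e_n|\,\bigl|\Delta_n+O(|a|^n)\bigr|\ge c|a|^n\beta^n=c|a|^{n(1+\alpha_\Gamma)} .
\]
Taking the least large $n$ with $|\tilde\e_n|\le\e$ completes the proof.
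\end{proof}

\subsection{Coupled 1D Systems}
The simplest instance is a fold near a node, in the spirit of the classical examples of nonpersistence \cite{JK}. Consider
\[
\dot w_1=w_2-w_1^3,\qquad \dot w_2=(1+\e)w_1-w_1^3,
\]
that is, $\dot x=x-x^3+\xi$ and $\dot\xi=-\xi+\e x$. Take $U=(-2,2)$, so that $\Lambda=[-1,1]$. The ergodic measures sit at the three equilibria. We have $\lambda=1$ at all of them, $\gamma=2$ at $\pm1$, and $\gamma=-1$ at $0$. Hence $\alpha_*=1/2$. Substitution in $(x-x^3)H'=-H+x$ verifies the bounded solution
\[
H(x)=\frac{x}{1+\sqrt{1-x^2}}\quad(|x|\le1),\qquad H(x)=\frac1x\quad(|x|>1).
\]

The proof of Theorem~\ref{thm:lower} applies at $p=1$, with the time-one map as $R_\e$ and with no coordinate $v$. For $z_0(\e)$ we take the point where the unstable manifold of the origin crosses $x=q_0$, with $q_0<1$ close to $1$. Here $a=e^{-2}$, $N=\beta=e^{-1}$ and $\ell=G=H(1)=1$, so $\ell_G$ and $J$ are positive. Since $q_n^{-2}-1=e^{-2n}(q_0^{-2}-1)$, we get $\psi=-(q_0^{-2}-1)^{1/2}\ne0$. Together with the upper bounds, this gives
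\[
\Theta(\e)=\e^{2+o(1)},\qquad \E(\e)=\e^{3/2+o(1)} .
\]
Thus the expansion with remainder $O(\e^2)$ fails for a polynomial system whose synchronization error at $\e=0$ obeys $\dot\xi=-\xi$ exactly.

\subsection{Coupled Non-Identical Chaotic Oscillators}
We now fix $F$ and $B$, and hence $\alpha_*$, and let the feedback and the mismatch vary. The pair $(G,b)$ ranges over the space $\mathcal D$ of all smooth pairs, with the topology of locally uniform convergence of all derivatives. This is a Baire space. Every pair occurs in \eqref{sys}, for example with
\[
f=F(w_1)+G(w_1)(w_2-w_1),\qquad g=f+B(w_1)(w_2-w_1)+\e b(w_1).
\]

We call $\Lambda$ a \emph{chaotic hyperbolic attractor} if it is transitive and uniformly hyperbolic, contains no equilibrium, and is not a single periodic orbit. For $m=3$ its stable bundle is necessarily one-dimensional. The suspended Plykin attractor is an example.

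\begin{theorem}\label{thm:law}
Let $\Lambda$ be a chaotic hyperbolic attractor with one-dimensional stable bundle. Assume \eqref{S} and $\alpha_*<1$. There is a residual subset of $\mathcal D$ such that every system \eqref{sys} with the given $F$ and $B$, and with $(G,b)$ in this subset, satisfies
\[
\lim_{\e\downarrow0}\frac{\log\Theta(\e)}{\log\e}=\frac1{1-\alpha_*},\qquad
\lim_{\e\downarrow0}\frac{\log\E(\e)}{\log\e}=1+\alpha_* .
\]
In particular, there are arbitrarily small mismatches for which no function $\Phi$, continuous or not, satisfies $w_2=\Phi(w_1)$ on the synchronization set.
\end{theorem}

\begin{proof}
Such an attractor has countably many periodic orbits, and each has a transverse homoclinic orbit \cite{KH}. So every periodic orbit with $\lambda/\gamma<1$ is a critical saddle. We claim that
\begin{equation}\label{inf}
\inf\{\alpha_\Gamma:\Gamma\text{ a critical saddle}\}=\alpha_* .
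\end{equation}
The infimum is at least $\alpha_*$ by definition. Let $i,j$ be positive integers with $\alpha_*<i/j<1$, and choose an ergodic $\nu$ with $j\lambda(\nu)<i\gamma(\nu)$. The matrix cocycle
\[
N_t^{\otimes j}\otimes\bigl((A_t^{-1})^{\top}\bigr)^{\otimes i}
\]
has norm $\|N_t\|^j\|A_t^{-1}\|^i$. Its top Lyapunov exponent for $\nu$ is therefore $i\gamma(\nu)-j\lambda(\nu)>0$.

By Bowen's theorem \cite{Bow}, the flow on $\Lambda$ is a H\"older factor of a suspension, with H\"older roof function, of a subshift of finite type. Lift $\nu$ to an ergodic measure of the suspension. The cocycle then induces a H\"older cocycle of invertible matrices over the subshift, with a positive top exponent for an ergodic measure. Kalinin's theorem \cite[Theorem~1.4]{Kal} states that the Lyapunov exponents of such a cocycle for any ergodic measure are approximated arbitrarily well by its exponents at periodic points. So some periodic point has a positive top exponent. Its image in $\Lambda$ is a periodic orbit with $\lambda/\gamma<i/j$. This proves \eqref{inf}.

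By Lemma~\ref{lem:gen} in the Appendix, the conditions $\ell_G\psi\ne0$ and $J\ne0$ hold at all critical saddles for a residual set of $(G,b)$. For these pairs, Theorem~\ref{thm:lower} and \eqref{inf} bound the upper limits of the two quotients by $1/(1-\alpha_*)$ and $1+\alpha_*$. Corollary~\ref{cor:thick} and Theorem~\ref{thm:exp}, with $\alpha\uparrow\alpha_*$, bound the lower limits from below by the same numbers.
\end{proof}

Since $1/(1-\alpha_*)>1+\alpha_*$, the nonlinear scheme with $\alpha$ close to $\alpha_*$ is more accurate than the first order expansion by a power of $\e$.

\section{Choosing the Coupling for a Desired Accuracy}
Suppose that $w_1$ should determine $w_2$ up to an error $O(\e^\zeta)$, for a given $\zeta>1$. Consider couplings with
\[
B=DF-kI
\]
and arbitrary feedback $G$. Then $N_t=e^{-kt}A_t$, so $\lambda(\nu)=k-\lambda_+(\nu)$, where $\lambda_+(\nu)$ is the top Lyapunov exponent of $F$. For $1\le\zeta\le\infty$ define
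\[
k(\zeta)=\sup_{\nu\text{ ergodic}}\Bigl[\lambda_+(\nu)+\Bigl(1-\frac1\zeta\Bigr)\max\{\gamma(\nu),0\}\Bigr].
\]

\begin{corollary}
Let $1<\zeta<\infty$. If $k>k(\zeta)$, then $\Theta(\e)=O(\e^\zeta)$, and the scheme constructs a graph with this accuracy. If $k(1)<k<k(\zeta)$ and $\Lambda$ is a chaotic hyperbolic attractor with one-dimensional stable bundle, then $\Theta(\e)/\e^\zeta\to\infty$ for a residual set of $(G,b)$.
\end{corollary}

\begin{proof}
In both cases $k>k(1)$, so \eqref{S} holds. In the first case $\alpha_*>1-1/\zeta$, because $\gamma$ is bounded. We then apply Corollary~\ref{cor:thick} with $\alpha=1-1/\zeta$. In the second case $\alpha_*<1-1/\zeta$, and we apply Theorem~\ref{thm:law}.
\end{proof}

The thresholds $k(\zeta)$ run from the stability threshold $k(1)$ to the threshold $k(\infty)$ for normal hyperbolicity. The first statement covers the usual diffusive terms $k_1(w_2-w_1)$ and $k_2(w_1-w_2)$, for which $k=k_1+k_2$ and $G=k_1I$. This particular $G$ is not generic in our sense: $\psi$ lies in the unstable subspace and $\ell_G$ is a multiple of $\ell$, so $\ell_G\psi=0$. We make no claim of sharpness for it.

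\section{Discussion and Conclusion}
Uniform transverse stability is enough for a convergent construction of the relation between nearly identical oscillators, even when that relation is not a function. The construction starts from the identity, works on a fixed domain, and needs no boundary data. Its accuracy is governed by the ratio $\alpha_*$, and its limiting exponent $1/(1-\alpha_*)$ is that of the thickness of the synchronization set for the generic systems of Theorem~\ref{thm:law}.

The upper bounds hold in every dimension and need no hyperbolicity of $\Lambda$. They do require a small mismatch, and their constants may grow as $\alpha\uparrow\alpha_*$. The lower bound of Theorem~\ref{thm:lower} needs only one nondegenerate critical saddle, but we have matched it with $\alpha_*$ for chaotic oscillators only in the uniformly hyperbolic case with one stable direction. It concerns the worst mismatch within a tolerance, and it does not assert multivaluedness at every $\e$. Sharp exponents for attractors with several stable directions, and for the scalar diffusive coupling of Section~5, remain to be found.

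\appendix
\section{Appendix: Genericity of the Nondegeneracy Conditions}

\begin{lemma}\label{lem:gen}
Fix $F$ and $B$ satisfying \eqref{S}, a critical saddle $\Gamma$, and the points $q_n$. The pairs $(G,b)$ with $\ell_G\psi\ne0$ and $J\ne0$ form an open dense subset of $\mathcal D$.
\end{lemma}

\begin{proof}
By \eqref{Hint}, the restriction of $H$ to $\Lambda$ is linear and continuous in $b$. The constant in \eqref{Drec} is bounded by a multiple of the $C^1$ norm of $b$ on $\overline U$, so $\psi$ is also linear and continuous in $b$. Thus $\ell_G\psi$ and $J$ are continuous bilinear forms in $(G,b)$. If such a form is nonzero at one pair, its restriction to any line in the direction of that pair is a nonzero quadratic polynomial. Its zero set is then closed and nowhere dense. It remains to show that neither form vanishes identically.

Choose $b$ that does not vanish identically on $\Gamma$. By \eqref{H}, $H(\varphi^tp)\ne0$ for some $t\in(0,\tau)$. The row vector $\ell A_{\tau-t}(\varphi^tp)$ is also nonzero. Let $G$ be a suitable constant matrix of rank one times a nonnegative bump function concentrated near $\varphi^tp$. Then $J\ne0$. The same argument, with $N_t(p)\psi$ in place of $H(\varphi^tp)$, gives $\ell_G\psi\ne0$ for some $G$ as soon as $\psi\ne0$.

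To find $b$ with $\psi\ne0$, fix a unit vector $\xi_0$ in the range of $\Pi$ and a large $n$. The homoclinic orbit accumulates only on $\Gamma$. So there is a small ball that misses $\Gamma$ and meets the orbit only in a short arc preceding $q_n$. For $b$ supported in this ball, $H=0$ on $\Gamma$. Take $b$ to be a nonnegative bump function times a constant vector. If the arc is short, \eqref{Hint} shows that $H(q_n)$ is an invertible linear function of that vector. We can therefore arrange that $\Delta_n=\xi_0$.

The function $b$ vanishes along the orbit after $q_n$. Hence, for $j\ge n$,
\[
\Delta_{j+1}=(N+O(|a|^j))\Delta_j,\qquad |\Delta_j|\le\sup_{t\ge0,\ x\in\Lambda}\|N_t(x)\|<\infty,
\]
with constants independent of $n$ and $b$. Now \eqref{psi} gives $N^n\psi=\xi_0+O(|a|^n)$, which is nonzero when $n$ is large.
\end{proof}

\end{document}
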